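# Multipartite entanglement thresholds of W-class states for any number of uniformly accelerated observers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which subgroups of $N$ uniformly accelerated observers of a Dirac field remain entangled when they share a W-class state in the single-mode approximation. For the symmetric W state and a common acceleration parameter $r$, the entanglement class of $k$ observers depends only on $\varepsilon=(N-k)\sin^2 r$, and there are three thresholds. Genuine $k$-partite entanglement disappears at $k\varepsilon=\frac14+\frac{3}{8k}+O(k^{-2})$, and this threshold is found exactly for $k=3$. One observer separates from the others exactly at $\varepsilon=\frac12(\sqrt{k^2+4k-4}-k)$. The group becomes fully separable at $\varepsilon=k/2-\Theta(\sqrt k)$. For arbitrary amplitudes and accelerations we give criteria for genuine entanglement, biseparability and full separability whose constants cannot be improved. The known tetrapartite sudden-death point $r=0.472473$ is the case $N=4$, $k=2$ of the second threshold. Three accelerated observers of that system lose their genuine entanglement earlier, at $r\approx0.4076$, although their $1-2$ tangle never vanishes.

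**Keywords:** W-class state, genuine multipartite entanglement, separability, Dirac field, noninertial frames

## I. Introduction

Entanglement among many parties comes in several strengths [1]. A state may be genuinely multipartite entangled, entangled only across certain cuts, or fully separable. The W state is the standard example of entanglement that tolerates the loss of parties [2]. An accelerated observer also sees Unruh noise, which degrades the entanglement of Dirac modes [3]. It is therefore natural to ask how much of each kind of entanglement survives when loss and acceleration act together.

Dong, Torres-Arenas, Sun and Dong [4] treated the tetrapartite W state with one to four accelerated observers. They found that the $1-3$ tangles survive infinite acceleration, while the $1-1$ tangle of two accelerated observers vanishes beyond $r=0.472473$. Similar calculations exist for three and five parties [5,6] and near a black hole [7]. Recent work treats general $N$ with one noninertial party through a conditional entropy [8], and up to four parties with other multipartite probes [9]. These papers evaluate particular measures and do not locate the boundaries of the biseparable and fully separable sets. Multipartite W states in noninertial frames are also the subject of Ref. [10], whose full text we have not been able to consult.

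Up to a bit flip, the Unruh channel is amplitude damping. Sudden-death thresholds of $N$-qubit W states under such noise are studied in Ref. [11], and we regard the case $k=2$ below as known. Genuine entanglement of a few qubits can be tested by semidefinite programming [12], a test that is exact for permutation-invariant three-qubit states [13]. For many qubits there are analytic criteria based on the sectors with zero, one and two excitations [14–16]. Our test for genuine entanglement uses the same sectors.

Here we treat every $N$, every subgroup, and arbitrary amplitudes and accelerations. Entanglement tests are paired with explicit separable decompositions, so each threshold is bounded from both sides. To our knowledge these thresholds are new for $k\ge3$.

Section II reduces the state to a normal form and then treats the negativity and the entanglement of the whole group. Section III gives the von Neumann entropy. Section IV discusses the consequences and the open cases.

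## II. Multipartite entanglement from one to $N$ accelerated observers

Let $|e_S\rangle$ be the basis state with ones exactly on the set $S$. The observers share

$$|W\rangle=\sum_{i=1}^N\sqrt{p_i}\,|e_i\rangle,\qquad p_i>0,\quad\sum_ip_i=1. \tag{1}$$

Phases of the amplitudes can be removed locally. In the single-mode approximation [3,17], observer $i$ describes the mode by

$$|0\rangle\to c_i|0_{\rm I}0_{\rm II}\rangle+s_i|1_{\rm I}1_{\rm II}\rangle,\qquad|1\rangle\to|1_{\rm I}0_{\rm II}\rangle. \tag{2}$$

Here $c_i=\cos r_i$, $s_i=\sin r_i$ and $0\le r_i\le\pi/4$, with $r_i=0$ for an inertial observer. As in Ref. [4], the modes are treated as qubits with the ordinary tensor product. Other treatments of fermionic signs can give different answers [18], and all our statements refer to this qubit model.

Tracing out Region II gives the channel $\rho\mapsto D_i(\rho+s_i^2\sigma_i^+\rho\,\sigma_i^-)D_i$, where $D_i={\rm diag}(c_i,1)$ and $\sigma^+=|1\rangle\langle0|$. Take a group $K$ of $k\ge2$ observers. Put $w=1-\sum_{i\in K}p_i$ and $|\psi\rangle=\sum_{i\in K}\sqrt{p_i}|e_i\rangle$. The state of the group is

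$$\rho_K=D\Big[\sum_{S\subseteq K}\Big(\prod_{i\in S}s_i^2\Big)\sigma_S^+\big(w|e_\emptyset\rangle\langle e_\emptyset|+|\psi\rangle\langle\psi|\big)\sigma_S^-\Big]D, \tag{3}$$

with $D=\bigotimes_iD_i$ and $\sigma^\pm_S=\prod_{i\in S}\sigma_i^\pm$. The relevant parameters are

$$\varepsilon_i=\frac{w\sin^2r_i}{p_i},\qquad x_i=\frac1{\varepsilon_i},\qquad\Gamma=\sum_{i\in K}\varepsilon_i,\qquad X_A=\sum_{i\in A}x_i. \tag{4}$$

A positive operator is *biseparable* if it is a sum of terms $|\chi\rangle\langle\chi|$, each $\chi$ being a product across some cut. Otherwise it is *genuinely entangled*. Invertible local operators preserve these properties, as well as separability and positivity of a partial transpose [1,2].

Suppose $w>0$. Applying $\bigotimes_i{\rm diag}(1/c_i,\sqrt{w/p_i})$ to Eq. (3) and dividing by $w$ gives

$$R=\sum_{S\subseteq K}\Big(\prod_{i\in S}\varepsilon_i\Big)\sigma_S^+\big(|e_\emptyset\rangle\langle e_\emptyset|+|v\rangle\langle v|\big)\sigma_S^-,\qquad|v\rangle=\sum_{i\in K}|e_i\rangle. \tag{5}$$

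If all $\varepsilon_i>0$, the further filter $\bigotimes_i{\rm diag}(1,\sqrt{x_i})$ turns $R$ into

$$\mathbb 1+BB^\dagger,\qquad B=\sum_{i\in K}\sqrt{x_i}\,\sigma_i^+. \tag{6}$$

By the *symmetric case* we mean $p_i=1/N$ and $r_i=r>0$ for all $i\in K$. Let $\hat n$ be the excitation number, $J^\pm=\sum_i\sigma_i^\pm$ and $t=\tan^2r$. Then Eq. (3) reads, for every $k\le N$,

$$\rho_K=\frac{\cos^{2k}r}{N\sin^2r}\;t^{\hat n/2}\big(\varepsilon+J^+J^-\big)t^{\hat n/2},\qquad\varepsilon=(N-k)\sin^2r. \tag{7}$$

We shall use two elementary facts.

* **Monotonicity.** Since $(\sigma^+)^2=0$, the local map $R\mapsto R+\eta\,\sigma_i^+R\sigma_i^-$ replaces $\varepsilon_i$ by $\varepsilon_i+\eta$. Every kind of separability, and positivity of a partial transpose, therefore persists when an $\varepsilon_i$ grows.
* **Dephasing.** Let $\Pi_n$ project onto $n$ excitations, and put $\mathcal D(\chi)=\sum_n\Pi_n|\chi\rangle\langle\chi|\Pi_n$. This is an average over the local unitaries $e^{i\phi\hat n}$. It is separable across any cut for which $\chi$ is a product.

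### A. Negativity

We use $\mathcal N=\|\rho^{T_A}\|_1-1$, which is positive only for states entangled across the cut [1]. We begin with the $1-(k-1)$ tangle.

**Theorem 1.** *In the symmetric case, one observer is separable from the other $k-1$ if and only if*

$$(N-k)\sin^2r\ \ge\ \tfrac12\big(\sqrt{k^2+4k-4}-k\big). \tag{8}$$

*The negativity across this cut is*

$$\mathcal N=\frac{\cos^{2k}r}{N\sin^2r}\sum_{\ell=0}^{\lfloor(k-1)/2\rfloor}\left[\binom{k-1}{\ell}-\binom{k-1}{\ell-1}\right]t^\ell\max\Big\{0,\sqrt{(\varepsilon-y_\ell)^2+4t^2L}-\varepsilon-y_\ell\Big\}, \tag{9}$$

*where $L=k-1-2\ell$ and $y_\ell=t^2(\varepsilon+L+1)$.*

*Proof.* Decompose the other $k-1$ qubits into multiplets of spin $L/2$. The multiplicity is the bracket in Eq. (9). A multiplet has states $|n\rangle$, $0\le n\le L$, carrying $\ell+n$ excitations. Put $\lambda_n=n(L+1-n)$. On the first qubit and one multiplet, the nonzero entries of $\varepsilon+J^+J^-$ are

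$$\langle a,n|\cdot|a,n\rangle=\varepsilon+a+\lambda_n\quad(a=0,1),\qquad\langle1,n-1|\cdot|0,n\rangle=\sqrt{\lambda_n},$$

and their transposes.

The partial transpose couples only $|0,n-1\rangle$ with $|1,n\rangle$. The determinant of this block is $(\varepsilon+\lambda_{n-1})(\varepsilon+1+\lambda_n)-\lambda_n$. It is positive for $n\ge2$, because then $\lambda_{n-1}\ge1$. For $n=1$ it equals $\varepsilon(\varepsilon+L+1)-L$. Restoring the factors in Eq. (7) and diagonalizing the $n=1$ blocks gives Eq. (9). The positive root of $\varepsilon(\varepsilon+L+1)=L$ lies below 1 and increases with $L$. Hence $\mathcal N>0$ exactly when Eq. (8) fails.

It remains to prove separability. A multiplet with $L=0$ gives a diagonal operator. For $L\ge1$ it suffices to take $\varepsilon$ equal to the root, since a larger $\varepsilon$ only adds a multiple of the identity. Use the product vectors

$$\chi_*=\Big(|0\rangle+\sqrt{\tfrac{1+\varepsilon}{\varepsilon}}\,|1\rangle\Big)\otimes\Big(\sqrt\varepsilon\,|0\rangle+\sqrt{\tfrac{L}{1+\varepsilon}}\,|1\rangle+\sqrt{\tfrac{\varepsilon\lambda_2}{L}}\,|2\rangle\Big),$$

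$$\chi_n=\lambda_n^{1/4}\big(|0\rangle+|1\rangle\big)\otimes\big(|n-1\rangle+|n\rangle\big),\qquad3\le n\le L.$$

The operator $\mathcal D(\chi_*)+\sum_n\mathcal D(\chi_n)$ reproduces all off-diagonal entries. Its diagonal entries do not exceed the required ones:

* At $|0,0\rangle$, $|1,0\rangle$ and $|1,1\rangle$ there is equality. At $|0,1\rangle$ we have $L/(1+\varepsilon)\le\varepsilon+L$.
* At $|a,2\rangle$ we need $(\varepsilon+a)(L-2)/L+\sqrt{3(L-2)}\le2(L-1)$. This holds for $L\ge2$, since $\varepsilon+a<2$ and $\sqrt{3(L-2)}\le2(L-2)$.
* At $|a,n\rangle$ with $n\ge3$ it is enough that $\sqrt{\lambda_n}+\sqrt{\lambda_{n+1}}\le\lambda_n$. For $n=L$ this is clear. For $n<L$ it follows from $\lambda_n\ge6$ and $\lambda_{n+1}\le\frac43\lambda_n$.

The remainder is diagonal and nonnegative, hence separable. ∎

For $N=4$ and $k=2$, Eq. (8) becomes $\sin^2r\ge(\sqrt2-1)/2$. This is the value $r=0.472473$ of Ref. [4].

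Entanglement across larger cuts lasts much longer, as the next theorem shows.

**Theorem 2.** *Let $w>0$, and let $A|A'$ be a cut of $K$.*

*(a) If $X_A\le1$, then $\rho_K$ is separable across the cut.*

*(b) If $X_K\le2$, then $\rho_K$ is fully separable.*

*(c) Suppose that all $x_i\le\xi$. If $\min(X_A,X_{A'})\ge1+\frac32\xi^{1/3}$, the negativity across the cut is positive. In particular, $\rho_K$ is entangled if $X_K\ge2+\xi+3\xi^{1/3}$.*

*(d) In the symmetric case put $m=\lfloor k/2\rfloor$. The negativity across an $m|(k-m)$ cut is positive if $\varepsilon\le m-\sqrt{2m}$. The state is fully separable if $\varepsilon\ge k/(2+\sqrt{8/k})$.*

Letting $\xi\to0$ in (c) shows that the constants 1 and 2 in (a) and (b) are optimal. The two bounds in (d) are $k/2-\sqrt k+O(1)$ and $k/2-\sqrt{k/2}+O(1)$.

*Proof.* We work with Eq. (6). Inertial observers in $A'$ are included in (a) by a limit, since the separable set is closed. Write $B=B_A+B_{A'}$.

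(a) Choose independent uniform signs $\eta_i=\pm1$, and put $Q=B+\sum_{i\in A}\eta_i\sqrt{x_i}\,\sigma_i^-$. Averaging over the signs gives

$$\mathbb 1+BB^\dagger=\mathbb E\,QQ^\dagger+\Big(\mathbb 1-\sum_{i\in A}x_i\sigma_i^-\sigma_i^+\Big).$$

The bracket is diagonal, and it is nonnegative when $X_A\le1$. Each $\sigma^+\pm\sigma^-$ is a normal operator. For fixed signs, therefore, $Q=\sum_a|a\rangle\langle a|\otimes(q_a+B_{A'})$ in an orthonormal product basis of $A$, with scalars $q_a$. Thus $QQ^\dagger$ is separable.

(b) We have

$$\mathbb 1+BB^\dagger=\Big(\frac{B+B^\dagger}2\Big)^2+\Big(\frac{B-B^\dagger}{2i}\Big)^2+\Big(\mathbb 1+\sum_ix_i\big(\sigma_i^+\sigma_i^--\tfrac12\big)\Big).$$

Each term is diagonal in some product basis, and each is nonnegative when $X_K\le2$.

(c) By monotonicity we may lower the $x_i$ until $X_A=X_{A'}=X=1+\frac32\xi^{1/3}$. Put $x^S=\prod_{i\in S}x_i$. With sums running over subsets of $A$, define

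$$Z_n=\sum_{|S|=n}x^S,\qquad|n_A\rangle=Z_n^{-1/2}\sum_{|S|=n}\sqrt{x^S}\,|e_S\rangle.$$

The identity $nZ_n=\sum_{|S|=n-1}x^S(X-X_S)$ gives

$$\langle n_A|B_A|(n-1)_A\rangle^2=\frac{n^2Z_n}{Z_{n-1}}\ge n\big[X-(n-1)\xi\big], \tag{10}$$

$$\big\|B_A^\dagger|n_A\rangle\big\|^2=\frac1{Z_n}\sum_{|S|=n-1}x^S(X-X_S)^2\le nX. \tag{11}$$

The same bounds hold for $A'$. The partial transpose of Eq. (6) is

$$\mathbb 1+B_AB_A^\dagger+B_{A'}B_{A'}^\dagger+B_AB_{A'}+B_A^\dagger B_{A'}^\dagger.$$

Let $E$ be its expectation in $\sum_{n=0}^M(-q)^n|n_A\rangle|n_{A'}\rangle$, where $M=\min(|A|,|A'|)$ and $0<q<1$. This test vector is the spin analogue of a two-mode squeezed state. Equations (10) and (11) give

$$E\le\sum_{n=0}^\infty q^{2n}\Big\{1+2nX-\frac2q\,n\big[X-(n-1)\xi\big]\Big\}.$$

The added terms with $n>M$ are nonnegative, because $X\le M\xi$. Set $q=1/(1+2\eta)$ with $\eta>0$, and sum the series:

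$$(1-q^2)(1+\eta)E\le1+\eta-X+\frac{\xi(1+2\eta)}{4\eta^2(1+\eta)}<1+\eta-X+\frac{\xi}{2\eta^2}.$$

For $\eta=\xi^{1/3}$ the right side is zero, so $E<0$. The last assertion follows by choosing a cut with $|X_A-X_{A'}|\le\xi$.

(d) If $k$ is odd, project one qubit onto $|0\rangle$. This leaves Eq. (6) for $2m$ qubits. Take $|A|=|A'|=m$, $\xi=1/\varepsilon$ and $X=m\xi$. The left sides of Eqs. (10) and (11) now both equal $n[X-(n-1)\xi]$. The same summation gives

$$(1-q^2)\,\varepsilon E\le\varepsilon-\frac m{1+\eta}+\frac1{2\eta(1+\eta)^2}<\varepsilon-m+m\eta+\frac1{2\eta}.$$

The choice $\eta=1/\sqrt{2m}$ proves the first claim.

For the second claim, let $J^\pm=J_x\pm iJ_y$ and $J_z=\hat n-k/2$. Then $\varepsilon+J^+J^-=H+H'$, where

$$H=J_x^2+\tfrac12(\varepsilon+J_z),$$

and $H'$ is obtained from $H$ by local rotations about the $z$ axis. We show that $H$ is fully separable whenever it is nonnegative.

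In the product eigenbasis of the $\sigma_x$ operators, the off-diagonal entries of $H$ equal $-\frac14$ for strings $a\sim b$ that differ in one place. All others vanish. By the Perron–Frobenius theorem, the lowest eigenvalue $\lambda$ has an eigenvector with positive entries $u_a$. Comparing entries gives

$$H=\lambda\mathbb 1+\frac14\sum_{\{a,b\}:\,a\sim b}u_au_b\Big(\frac{|a\rangle}{u_a}-\frac{|b\rangle}{u_b}\Big)\Big(\frac{\langle a|}{u_a}-\frac{\langle b|}{u_b}\Big).$$

This is the factor-width-two decomposition known from matrix theory [19]. Every vector in it is a full product, so it remains to show that $H\ge0$.

The inequalities $\mathbf J^2\le\frac k2(\frac k2+1)$ and $\hat n(\hat n-1)\ge0$ give $J_x^2+J_y^2\le k^2/2+(k-1)J_z$. Hence, for real $\gamma$,

$$0\le(\gamma J_x+iJ_y)(\gamma J_x-iJ_y)\le(\gamma^2-1)J_x^2+(k-1+\gamma)J_z+k^2/2.$$

Taking $\gamma=1+\sqrt{2k}$ yields $2J_x^2+J_z\ge-k/(2+\sqrt{8/k})$, as required. ∎

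### B. Whole entanglement

Reference [4] describes the entanglement of the whole system by averages of residual tangles. We ask instead whether the state is genuinely entangled. For $k\ge3$ define

$$F_k(\Gamma,\theta)=(k-2)\Big(\frac\Gamma k+\sqrt{\Gamma+\frac{\Gamma^2}{k^2}}\Big)+\sqrt{4\Gamma+\frac{2\Gamma^2}{k(k-1)}}+\sqrt{(k-2)^2\Gamma+\frac{\theta\,\Gamma^2}k}. \tag{12}$$

This function increases with $\Gamma$ and $\theta$. Let $\Gamma_k^-\le\Gamma_k^+$ be the positive solutions of

$$F_k(\Gamma_k^-,3k-8)=k,\qquad F_k(\Gamma_k^+,k-2)=k. \tag{13}$$

**Theorem 3.** *Let $k\ge3$, with arbitrary amplitudes and accelerations.*

*(a) If $\Gamma<\Gamma_k^-$, then $\rho_K$ is genuinely entangled. This includes all $\Gamma\le\frac14$, and in particular the complete system.*

*(b) If $\Gamma\ge1$, then $\rho_K$ is biseparable. If only one member of $K$ is accelerated, this condition is also necessary.*

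*(c) If all $\varepsilon_i$ are equal and $\Gamma\ge\Gamma_k^+$, then $\rho_K$ is biseparable.*

*Moreover, $\Gamma_3^-=\Gamma_3^+$ and $\Gamma_k^\pm=\frac14+\frac3{8k}+O(k^{-2})$. Thus neither of the universal constants $\frac14$ and $1$ can be improved.*

*Proof.* For a vector $\chi$, write $z=\langle e_\emptyset|\chi\rangle$, $\varphi_i=\langle e_i|\chi\rangle$ and $f_{ij}=\langle e_{ij}|\chi\rangle$. If $\chi$ is a product across $A|A'$, then

$$\varphi_i\varphi_j=zf_{ij}\qquad(i\in A,\ j\in A'). \tag{14}$$

This identity also underlies the criteria of Refs. [14,15].

Put $|v_i\rangle=\sum_{j\ne i}|e_{ij}\rangle$, and let $T$ be the map $|e_i\rangle\mapsto|v_i\rangle$. On the one-excitation sector, $T^\dagger T=(k-2)\mathbb 1+|v\rangle\langle v|$. The two-excitation sector therefore splits into three permutation-invariant projectors $P_0,P_1,P_2$, with

$$TT^\dagger=\sum_i|v_i\rangle\langle v_i|=(2k-2)P_0+(k-2)P_1. \tag{15}$$

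Their ranks are $1$, $k-1$ and $k(k-3)/2$. The range of $P_0$ is the uniform vector.

**(a)** First let $w=0$, which is an elementary case. The vacuum population vanishes, and the one-excitation block has rank one with all amplitudes nonzero. In a biseparable decomposition every vector has $z=0$, and its $\varphi$ is proportional to those amplitudes. Equation (14) forces $\varphi=0$ for every vector, which is impossible.

Now let $w>0$, and suppose $R=\sum_\chi|\chi\rangle\langle\chi|$ with each $\chi$ a product across its own cut. The lowest blocks of $R$ are

$$R_0=1,\qquad R_1=|v\rangle\langle v|+\sum_i\varepsilon_i|e_i\rangle\langle e_i|,\qquad R_2=\sum_i\varepsilon_i|v_i\rangle\langle v_i|+\sum_{i<j}\varepsilon_i\varepsilon_j|e_{ij}\rangle\langle e_{ij}|.$$

For a given $\chi$, let $m=|A|\le m'=|A'|$. Averaging Eq. (14) over the pairs that cross the cut gives

$$\varphi_A\varphi_{A'}=z\langle g|f\rangle,\qquad|g\rangle=\frac1{mm'}\sum_{i\in A,\,j\in A'}|e_{ij}\rangle, \tag{16}$$

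where $\varphi_A$ is the mean of $\varphi_i$ over $A$. We bound the left side from below and the right side from above, uniformly in the cut.

*The left side.* Put $\nu=\frac1k\sum_i\varphi_i$, $\delta^2=\sum_i|\varphi_i-\nu|^2$ and $\Delta=\varphi_A-\varphi_{A'}$. Then $\varphi_A=\nu+m'\Delta/k$, $\varphi_{A'}=\nu-m\Delta/k$ and $\delta^2\ge mm'|\Delta|^2/k$. Hence

$$|\varphi_A\varphi_{A'}|\ge{\rm Re}\,\varphi_A\overline{\varphi_{A'}}\ge|\nu|^2-\kappa_m|\nu|\delta-\frac{\delta^2}k,\qquad\kappa_m^2=\frac{(m'-m)^2}{kmm'}=\frac k{mm'}-\frac4k.$$

The largest $\kappa_m$ is $\kappa_1=(k-2)/\sqrt{k(k-1)}$. From $R_1$ we get $\sum_\chi|\nu|^2=1+\Gamma/k^2$ and $\sum_\chi\delta^2=(k-1)\Gamma/k$. The Cauchy–Schwarz inequality gives

$$\sum_\chi|\varphi_A\varphi_{A'}|\ge1-\frac{k-2}k\Big(\frac\Gamma k+\sqrt{\Gamma+\frac{\Gamma^2}{k^2}}\Big). \tag{17}$$

*The right side.* The vector $T^\dagger g$ has entries $1/m$ on $A$ and $1/m'$ on $A'$. Its component orthogonal to $v$ has norm $\kappa_m$. Using also $\|g\|^2=1/(mm')$, we find

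$$\|P_0g\|^2=\frac2{k(k-1)},\qquad\|P_1g\|^2=\frac{\kappa_m^2}{k-2},\qquad\|P_2g\|^2=\frac2{k-2}\Big(\frac1{k-1}-\frac1{mm'}\Big)\le\frac2{k^2}.$$

For $m=1$ the component $P_2g$ vanishes. For $m\ge2$,

$$\frac{\kappa_m^2}{\kappa_1^2}\le\frac{(k-4)^2(k-1)}{2(k-2)^3}\le\frac12.$$

In the latter case we use $a/\sqrt2+b\le\sqrt{a^2+2b^2}$. In both cases,

$$|\langle g|f\rangle|\le\sqrt{\frac2{k(k-1)}}\,\|P_0f\|+\Big(\frac{k-2}{k(k-1)}\|P_1f\|^2+\frac4{k^2}\|P_2f\|^2\Big)^{1/2}.$$

Next, $\sum_\chi\|P_af\|^2={\rm Tr}\,P_aR_2$. By permutation invariance, $\langle e_{ij}|P_a|e_{ij}\rangle={\rm rank}(P_a)/\binom k2$, and the numbers $\|P_av_i\|^2$ are independent of $i$ and follow from Eq. (15). Since $\sum_{i<j}\varepsilon_i\varepsilon_j\le(k-1)\Gamma^2/(2k)$, we obtain

$${\rm Tr}\,P_0R_2\le\frac{2(k-1)\Gamma}k+\frac{\Gamma^2}{k^2},\qquad{\rm Tr}\,P_1R_2\le\frac{(k-1)(k-2)\Gamma}k+\frac{(k-1)\Gamma^2}{k^2},\qquad{\rm Tr}\,P_2R_2\le\frac{(k-3)\Gamma^2}{2k}.$$

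With $\sum_\chi|z|^2=1$, the Cauchy–Schwarz inequality gives

$$\sum_\chi|z\langle g|f\rangle|\le\frac1k\sqrt{4\Gamma+\frac{2\Gamma^2}{k(k-1)}}+\frac1k\sqrt{(k-2)^2\Gamma+\frac{(3k-8)\Gamma^2}k}. \tag{18}$$

Equations (16)–(18) imply $F_k(\Gamma,3k-8)\ge k$, that is, $\Gamma\ge\Gamma_k^-$. Finally, $\sqrt{1+y}\le1+y/2$ gives

$$F_k(\tfrac14,3k-8)\le k-\tfrac34+\tfrac1{4k}+\tfrac1{96}<k,$$

so $\Gamma_k^->\frac14$.

**(b)** Take

$$\chi_i=\sqrt{\varepsilon_i/\Gamma}\,\big(|0\rangle+|1\rangle\big)_i\otimes\Big(|e_\emptyset\rangle+\sum_{j\ne i}|e_j\rangle\Big).$$

Then

$$\sum_i\mathcal D(\chi_i)=|e_\emptyset\rangle\langle e_\emptyset|+|v\rangle\langle v|+\frac1\Gamma\sum_i\varepsilon_i|v_i\rangle\langle v_i|.$$

For $\Gamma\ge1$, subtracting this from Eq. (5) leaves terms with $S\ne\emptyset$ and nonnegative coefficients. In each of them the qubits of $S$ are in the state $|1\rangle$, so each is biseparable.

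Conversely, suppose that only observer 1 is accelerated and that $R$ is biseparable. Fix an inertial observer $j$. Every vector in the range of $R$ has equal amplitudes $\varphi_l$ on all inertial observers, and $f_{ll'}=0$ on inertial pairs. If its cut separates two inertial observers, Eq. (14) gives $\varphi_j=0$. Otherwise its cut isolates observer 1, and $\varphi_1\varphi_j=zf_{1j}$. Therefore

$$1=\langle e_1|R|e_j\rangle\le\sum_\chi|zf_{1j}|\le\sqrt{\varepsilon_1}=\sqrt\Gamma.$$

**(c)** It suffices to decompose $\varepsilon+J^+J^-$ at $\varepsilon=\Gamma_k^+/k$. Define

$$z=\sqrt{\frac\varepsilon k},\qquad\beta=\frac{\sqrt{k+\varepsilon}+\sqrt\varepsilon}k,\qquad\tau=\frac{\beta-\sqrt\varepsilon}z,$$

$$d_0=\sqrt{1+\frac\varepsilon{2k-2}},\qquad d_1=\sqrt{1+\frac\varepsilon{k-2}},\qquad h=\frac{2(d_0-d_1)}k.$$

Direct substitution gives

$$k^2\beta(\beta-\sqrt\varepsilon)=k-(k-2)\big(\varepsilon+\sqrt{\varepsilon(k+\varepsilon)}\big),\qquad k^2z(h+d_1)=\sqrt{k\varepsilon}\,\big(2d_0+(k-2)d_1\big).$$

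The equation $F_k(k\varepsilon,k-2)=k$ says precisely that these two expressions agree. Thus $\tau\beta=h+d_1>0$. Now take

$$\chi_i=\big(|0\rangle+\tau|1\rangle\big)_i\otimes\Big(z|e_\emptyset\rangle+\beta\sum_{j\ne i}|e_j\rangle+h\sum_{j<l;\ j,l\ne i}|e_{jl}\rangle\Big).$$

We evaluate $\sum_i\mathcal D(\chi_i)$ in each sector.

* With no excitation, it equals $kz^2=\varepsilon$.
* With one excitation, the component of $\chi_i$ is $\beta v-\sqrt\varepsilon\,e_i$. Since $k\beta^2-2\beta\sqrt\varepsilon=1$, the sum is $|v\rangle\langle v|+\varepsilon\Pi_1$.
* With two excitations, the component is $h\sum_{j<l}e_{jl}+d_1v_i=(d_0P_0+d_1P_1)v_i$. By Eq. (15), the sum is $TT^\dagger+\varepsilon(P_0+P_1)$.
* With three excitations, the sum is $\tau^2h^2G$, where $\langle e_S|G|e_{S'}\rangle=|S\cap S'|$.

Consequently

$$\varepsilon+J^+J^--\sum_i\mathcal D(\chi_i)=\varepsilon P_2+\big(\varepsilon\Pi_3-\tau^2h^2G\big)+\varepsilon\sum_{n\ge4}\Pi_n+\sum_{|S|\ge2}J^+|e_S\rangle\langle e_S|J^-. \tag{19}$$

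The last two terms are evidently biseparable.

For $k=3$ we have $P_2=0$. For $k\ge4$, the range of $P_2$ is the irreducible representation $(k-2,2)$ of the permutation group. It contains the product of two singlets with the vacuum. By Schur's lemma, $P_2$ is proportional to the permutation average of that biseparable state.

For the bracket, note that $0<\beta-\sqrt\varepsilon\le1/\sqrt k$, so $\tau^2\le1/\varepsilon$. Also

$$|h|\le\frac{d_1^2-d_0^2}k=\frac\varepsilon{2(k-1)(k-2)}.$$

Each row of $G$ sums to $3\binom{k-1}2$. Each row of $\tau^2h^2G$ therefore sums to at most $3\varepsilon/[8(k-1)(k-2)]<\varepsilon$. The bracket is thus diagonally dominant with nonpositive off-diagonal entries. It is a nonnegative combination of projectors onto vectors $e_S$ and $e_S-e_{S'}$ with $S\cap S'\ne\emptyset$. A common qubit factors out of each such vector. This proves (c).

Finally, $3k-8=k-2$ at $k=3$, so $\Gamma_3^-=\Gamma_3^+$. Both roots lie in $(\frac14,1)$. On this interval $F_k=(2k-2)\sqrt\Gamma+\Gamma+O(1/k)$ for both values of $\theta$. Solving $F_k=k$ gives the stated expansion. ∎

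For three observers in the symmetric case we obtain a necessary and sufficient condition. With $\varepsilon=(N-3)\sin^2r$, the state is genuinely entangled exactly when

$$\varepsilon+\sqrt{\varepsilon(3+\varepsilon)}+\sqrt{3\varepsilon(1+\varepsilon)}+\sqrt{3\varepsilon(4+\varepsilon)}<3. \tag{20}$$

Equality holds at $\varepsilon\approx0.1571$.

For comparison, the standard analytic criterion [14,15] states that a biseparable state obeys

$$\sum_{i<j}|\langle e_i|\rho|e_j\rangle|\le\sum_{i<j}\sqrt{\langle e_\emptyset|\rho|e_\emptyset\rangle\langle e_{ij}|\rho|e_{ij}\rangle}+\frac{k-2}2\sum_i\langle e_i|\rho|e_i\rangle.$$

Applied to Eq. (7), it detects genuine entanglement only when $(k-2)\varepsilon+(k-1)\sqrt{\varepsilon(\varepsilon+2)}<1$. This range ends at $\varepsilon\approx0.097$ for $k=3$, and at $\varepsilon\sim1/(2k^2)$ for large $k$. Theorem 3 shows that the true threshold is $\varepsilon\sim1/(4k)$, larger by a factor of about $k/2$.

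## III. von Neumann entropy

Equation (7) also gives the spectrum in the symmetric case. Consider a spin multiplet of the $k$ qubits whose lowest state has $\ell$ excitations. On its state with $n$ excitations, $J^+J^-$ has eigenvalue $(n-\ell)(k+1-n-\ell)$. The eigenvalues of $\rho_K$ are therefore

$$\mu_{n\ell}=\frac{\sin^{2n-2}r\,\cos^{2k-2n}r}N\Big[(N-k)\sin^2r+(n-\ell)(k+1-n-\ell)\Big], \tag{21}$$

for $0\le n\le k$ and $0\le\ell\le\min(n,k-n)$. The entropy is

$$\mathcal S(\rho_K)=-\sum_{n,\ell}\left[\binom k\ell-\binom k{\ell-1}\right]\mu_{n\ell}\log_2\mu_{n\ell}. \tag{22}$$

For $N=4$ and $k=2,3$, Eq. (21) gives the eigenvalues listed in Ref. [4] for fully accelerated pairs and triples. Equation (22) extends that calculation to all $N$ and $k$.

## IV. Discussions and concluding remarks

As $\varepsilon=(N-k)\sin^2r$ grows, a symmetric group of $k$ accelerated observers passes three thresholds.

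| Property lost | Threshold in $\varepsilon$ |
|---|---|
| Genuine $k$-partite entanglement | $\frac1{4k}+\frac3{8k^2}+O(k^{-3})$; exact for $k=3$ by Eq. (20) |
| Entanglement of one observer with the rest | exactly $\frac12(\sqrt{k^2+4k-4}-k)$ |
| All entanglement | between $\frac k2-\sqrt k+O(1)$ and $\frac k2-\sqrt{k/2}+O(1)$ |

The complete system is genuinely entangled at every acceleration. At infinite acceleration, however, removing a single observer makes the symmetric state biseparable for every $N\ge3$. Indeed, $\Gamma=(N-1)/2\ge1$, and the proof of Theorem 3(b) also applies to $k=2$.

Weaker entanglement tolerates the loss of a finite fraction of the observers. At fixed $r$ and large $N$, a group containing a fixed fraction $f$ of them is entangled if

$$f>\frac{2\sin^2r}{1+2\sin^2r},$$

and it is fully separable otherwise. At infinite acceleration the critical fraction is one half.

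For the tetrapartite state of Ref. [4], the triples behave as follows.

* With one accelerated member, a triple is genuinely entangled for all $r$.
* With two, it is genuinely entangled at least for $\sin^2r<0.235$, and it is biseparable at $r=\pi/4$.
* With three, it is genuinely entangled exactly for $r<r_*$, where $r_*\approx0.4076$ solves Eq. (20) with equality.

These results also show the limits of the residual tangle. For $r>0.472473$, a fully accelerated triple of the tetrapartite state has zero $1-1$ tangles and positive $1-2$ tangles. Its residual tangle is then positive, although the state is biseparable. Conversely, for $1\le\varepsilon\le m-\sqrt{2m}$ with $m=\lfloor k/2\rfloor$, all $1-1$ and $1-(k-1)$ tangles vanish, although the state is entangled across a balanced cut.

Three questions remain open. For $k\ge4$ we have located the symmetric biseparability threshold only within $[\Gamma_k^-,\Gamma_k^+]$, an interval of width $O(k^{-2})$. For unequal $\varepsilon_i$ with at least two accelerated members, we have no general criterion when $\Gamma_k^-\le\Gamma<1$. The coefficient of $\sqrt k$ in the full-separability threshold is fixed only between $1/\sqrt2$ and $1$.

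## References

1. O. Gühne and G. Tóth, Phys. Rep. **474**, 1 (2009).
2. W. Dür, G. Vidal and J. I. Cirac, Phys. Rev. A **62**, 062314 (2000).
3. P. M. Alsing, I. Fuentes-Schuller, R. B. Mann and T. E. Tessier, Phys. Rev. A **74**, 032326 (2006).
4. Q. Dong, A. J. Torres-Arenas, G.-H. Sun and S.-H. Dong, *Tetrapartite entanglement features of W-Class state in uniform acceleration*, arXiv:1911.03399. See also A. J. Torres-Arenas et al., Chin. Phys. B **28**, 070301 (2019).
5. A. J. Torres-Arenas, Q. Dong, G.-H. Sun, W.-C. Qiang and S.-H. Dong, Phys. Lett. B **789**, 93 (2019).
6. J. L. Manríquez Zepeda, J. Rueda Paz, M. Avila Aoki and S.-H. Dong, Entropy **24**, 754 (2022).
7. S.-M. Wu, X.-W. Fan, X.-L. Huang and H.-S. Zeng, EPL **141**, 18001 (2023).
8. H.-C. Yang and S.-M. Wu, arXiv:2608.07869.
9. B. Ahn, J. K. Basak, K.-Y. Kim, Y. H. Park and J. Yoon, arXiv:2612.35401.
10. Afshar and coauthors, *Genuine entanglement and quantum coherence of a multipartite W state in non-inertial frames*, as cited in arXiv:2607.24858.
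11. S. Bhattacharyya, S. Roy and F. Ozaydin, arXiv:2608.12965.
12. B. Jungnitsch, T. Moroder and O. Gühne, Phys. Rev. Lett. **106**, 190502 (2011).
13. L. Novo, T. Moroder and O. Gühne, Phys. Rev. A **88**, 012305 (2013).
14. O. Gühne and M. Seevinck, New J. Phys. **12**, 053002 (2010).
15. M. Huber, F. Mintert, A. Gabriel and B. C. Hiesmayr, Phys. Rev. Lett. **104**, 210501 (2010); T. Gao and Y. Hong, Phys. Rev. A **82**, 062113 (2010).
16. P. Lougovski, S. J. van Enk, K. S. Choi, S. B. Papp, H. Deng and H. J. Kimble, New J. Phys. **11**, 063029 (2009).
17. D. E. Bruschi, J. Louko, E. Martín-Martínez, A. Dragan and I. Fuentes, Phys. Rev. A **82**, 042332 (2010).
18. M. Montero and E. Martín-Martínez, Phys. Rev. A **83**, 062323 (2011); N. Friis, A. R. Lee and D. E. Bruschi, Phys. Rev. A **87**, 022338 (2013).
19. E. G. Boman, D. Chen, O. Parekh and S. Toledo, Linear Algebra Appl. **405**, 239 (2005).
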